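\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{natbib}
\usepackage{tikz}
\usepackage{hyperref}
\tikzset{
  treenode/.style={circle,draw,fill,minimum size=0.3em,inner sep=0pt},
  hybnode/.style={rectangle,draw,fill,minimum size=0.35em,inner sep=0pt}
}

\newcommand{\BTC}{\mathcal{BTC}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\title[Unique generation of tree-child networks]{A short proof of the unique generation of binary tree-child networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Binary tree-child networks extend phylogenetic trees to histories with reticulate events. Cardona, Pons and Scornavacca proved that each such network can be built from a single node, in exactly one way, by augmentation operations that add one leaf at a time.

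We give a shorter, self-contained proof of this theorem, for the same operations. An augmentation factors into local moves, and the last move can be read off next to the new leaf. The conditions under which an augmentation is allowed are exactly those that make its result a tree-child network.
\end{abstract}

\maketitle

\section{Introduction}

A phylogenetic tree describes lineages that split and never meet again. Phylogenetic networks also let lineages merge, as they do in hybridization or recombination. Many classes of networks have been singled out \citep[see][for a survey]{survey}. We are concerned with the binary tree-child networks (BTC networks) of \citet{CRV}, in which every node other than a leaf has a child with only one parent.

The enumeration of these networks is by now well understood. Their asymptotic number was studied by \citet{MSW} and \citet{FYZ}. An exact formula conjectured by Pons and Batle was proved by \citet{Lin}, and again by \citet{YZ} and \citet{Pons}. A companion problem is to generate the networks without repetition, so that no isomorphism test is needed. \citet{CPS} solved it with augmentation operations that add one leaf to a network, as specified by a \emph{feasible pair} of collections of nodes. Their main theorem says that every BTC network comes from exactly one sequence of these operations. Later generation schemes \citep{Zhang,CZ,CRP} use other operations and prove different statements.

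The original proof attaches to each leaf a maximal path, its TH-path. It shows that this path avoids the root, removes the whole path at once, and analyses how the resulting elementary nodes can be adjacent. Four propositions then check, for each of two types of operation, that a removal gives a feasible pair and that a feasible pair gives a BTC network.

The purpose of this paper is to prove the same theorem without that machinery. We undo an augmentation one small move at a time, looking only at the sibling of the new leaf, so no path has to be found in advance. We also define the augmentation for arbitrary pairs and show that it gives a BTC network \emph{if and only if} the pair is feasible. This equivalence replaces the four propositions, and feasibility never has to be tracked during the reduction. No outside result is used.

The theorem, the augmentations and the feasibility conditions are due to \citet{CPS}. The closest argument to ours is that of \citet{Zhang}, who distinguishes the same three cases at a leaf and uses the moves that we call $T$ and $H$. In the third case he exchanges two children, which leads to a different recursion, whereas we delete an arc. It is known that deleting an arc into a hybrid node preserves the tree-child property \citep{Murakami}, and the reverse insertion appears in \citet{FYZ}. Our contribution is to factor the augmentations into these moves and to derive the theorem from that factorization.

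Section~\ref{sec:prelim} fixes the terminology. Section~\ref{sec:reduction} shows that a network has a unique last move at each leaf. Section~\ref{sec:generation} assembles the moves into augmentations and proves the theorem, and Section~\ref{sec:conclusion} compares the argument with the case of trees.

\section{Preliminaries}
\label{sec:prelim}

All graphs are finite and directed. A node is a \emph{tree node} if it has indegree at most $1$ and outdegree $0$ or $2$. It is \emph{hybrid} if it has indegree $2$ and outdegree $1$, and \emph{elementary} if it has indegree at most $1$ and outdegree $1$. \emph{Roots} have indegree $0$ and \emph{leaves} have outdegree $0$. Distinct nodes with a common parent are \emph{siblings}. Every node is an ancestor and a descendant of itself, but not a \emph{proper} one.

A \emph{binary network} over $X$ is an acyclic graph with exactly one root, in which every node is a tree node or a hybrid node, and whose leaves are identified with the elements of $X$. It is \emph{trivial} if it has only one node. It is a \emph{BTC network} if every node other than a leaf has a \emph{tree child}, that is, a child that is a tree node. This condition rules out parallel arcs, whose tail would have no tree child, so we never need to check for them separately. Isomorphisms are required to preserve the leaf labels, and $\BTC_n$ denotes the set of BTC networks over $\{1,\dots,n\}$, up to isomorphism.

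To \emph{split} a tree node $c$ is to insert an elementary node immediately above it: the new node has $c$ as its child and takes over the incoming arc of $c$, if there is one. To \emph{eliminate} an elementary node is to remove it and redirect its incoming arc, if there is one, to its child. When that child is a tree node, these two operations are inverse to each other. In an acyclic graph, the \emph{heir} of an elementary node is its first descendant that is not elementary.

\section{Reduction of networks}
\label{sec:reduction}

In this section we introduce three local moves, shown in Figure~\ref{fig:moves}, and prove that exactly one of them can be undone at any leaf of a nontrivial BTC network.

\begin{defn}
The \emph{moves at $\ell$} on a graph are the following. In the first two, $\ell$ is a new label, and in the third it is a leaf of the graph. The arguments $\tau_1,\tau_2,y$ are tree nodes, with $y\neq\ell$.
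\begin{itemize}
\item $T(\tau_1)$: split $\tau_1$, creating $w_1$. Add the leaf $\ell$ and the arc $(w_1,\ell)$.
\item $H(\tau_1,\tau_2)$: split $\tau_1$ and $\tau_2$, creating $w_1$ and $w_2$. Add a node $u_0$, the leaf $\ell$, and the arcs $(w_1,u_0)$, $(w_2,u_0)$, $(u_0,\ell)$. The arguments are unordered, and if they coincide that node is split twice.
\item $A(y)$: split $\ell$ and $y$, creating $u$ and $v$ respectively. Add the arc $(u,v)$.
\end{itemize}
\end{defn}

\begin{figure}[ht]
\centering
\begin{tikzpicture}
  \begin{scope}
    \node[treenode,label=left:$w_1$] (w) at (0,1.2) {};
    \node[treenode,label=below:$\tau_1$] (t) at (0,0) {};
    \node[treenode,label=below:$\ell$] (l) at (1,0) {};
    \draw[->] (0,1.8)--(w); \draw[->] (w)--(t);
    \draw[->,dashed] (w)--(l);
    \node at (0.5,-1) {$T(\tau_1)$};
  \end{scope}
  \begin{scope}[xshift=3.4cm]
    \node[treenode,label=left:$w_1$] (w1) at (0,1.2) {};
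    \node[treenode,label=right:$w_2$] (w2) at (1.8,1.2) {};
    \node[treenode,label=below:$\tau_1$] (t1) at (0,0) {};
    \node[treenode,label=below:$\tau_2$] (t2) at (1.8,0) {};
    \node[hybnode,label=above:$u_0$] (u) at (0.9,0.7) {};
    \node[treenode,label=below:$\ell$] (l) at (0.9,0) {};
    \draw[->] (0,1.8)--(w1); \draw[->] (w1)--(t1);
    \draw[->] (1.8,1.8)--(w2); \draw[->] (w2)--(t2);
    \draw[->,dashed] (w1)--(u); \draw[->,dashed] (w2)--(u);
    \draw[->,dashed] (u)--(l);
    \node at (0.9,-1) {$H(\tau_1,\tau_2)$};
  \end{scope}
  \begin{scope}[xshift=7.6cm]
    \node[treenode,label=left:$u$] (u) at (0,1.2) {};
    \node[hybnode,label=right:$v$] (v) at (1.2,0.7) {};
    \node[treenode,label=below:$\ell$] (l) at (0,0) {};
    \node[treenode,label=below:$y$] (y) at (1.2,0) {};
    \draw[->] (0,1.8)--(u); \draw[->] (u)--(l);
    \draw[->] (1.2,1.8)--(v); \draw[->] (v)--(y);
    \draw[->,dashed] (u)--(v);
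    \node at (0.6,-1) {$A(y)$};
  \end{scope}
\end{tikzpicture}
\caption{The three moves at $\ell$. Squares are hybrid nodes, and the dashed arcs are those added after the splittings.}
\label{fig:moves}
\end{figure}

\begin{prop}\label{prop:move}
Let $\ell$ be a leaf of a nontrivial BTC network $M$. There is exactly one way to obtain $M$ by applying a move at $\ell$ to a graph $M'$. Moreover, $M'$ is a BTC network.
\end{prop}

\begin{proof}
Let $p$ be the parent of $\ell$. Exactly one of three cases occurs, and in each we delete a part of $M$.
\begin{itemize}
\item[($T$)] The sibling of $\ell$ is a tree node. Delete $\ell$.
\item[($H$)] The leaf $\ell$ has no sibling, so $p$ is hybrid. Delete $\ell$ and $p$.
\item[($A$)] The sibling $v$ of $\ell$ is hybrid. Delete the arc $(p,v)$.
\end{itemize}
Let $M'$ be the result of then eliminating the elementary nodes.

If $M$ is the result of a move at $\ell$, it falls in the case with the same letter, and the deletion removes precisely what the move added after its splittings. So the move was applied to $M'$, and its arguments are the heirs, other than $\ell$, of the eliminated nodes. This proves uniqueness.

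For existence, note that the elementary nodes are $p$ in case ($T$), the two parents of $p$ in case ($H$), and $p$ and $v$ in case ($A$). \emph{The child left to each of them is a tree node of $M$.} This is the hypothesis in case ($T$). In the other cases it holds because $M$ is tree-child and these nodes have lost no tree child. Hence all heirs are tree nodes, and splitting them reverses the elimination. In case ($A$) the heirs are $\ell$ and the child of $v$, which is not $p$ because $M$ is acyclic. So in every case a move at $\ell$ turns $M'$ into $M$.

Finally, $M'$ is acyclic and its nodes have the same degrees as in $M$, except that the heir of an eliminated root becomes the root. Thus $M'$ is a binary network. Each of its nodes other than a leaf had a tree child in $M$, which either is still its child or has been replaced by its heir. Thus $M'$ is tree-child.
\end{proof}

\section{Generation of networks}
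\label{sec:generation}

We now recall the construction of \citet{CPS}, but allow it to be applied to any pair, feasible or not.

\begin{defn}\label{def:aug}
Let $N$ be a BTC network over $X$ and let $\ell\notin X$. A \emph{pair} $(S_1,S_2)$ in $N$ consists of a multiset $S_1=\{\tau_1\}$ or $S_1=\{\tau_1,\tau_2\}$ and a tuple $S_2=(y_1,\dots,y_k)$, $k\ge0$, of tree nodes of $N$. The graph $R^{-1}(N,\ell;S_1,S_2)$ is built in three steps.
\begin{itemize}
\item Split each $\tau_j$, creating $w_j$. Then split $y_1,\dots,y_k$ in this order, creating $v_1,\dots,v_k$.
\item Add a path $U$ of new nodes, namely $u_1,\dots,u_k,\ell$ if $|S_1|=1$, and $u_0,u_1,\dots,u_k,\ell$ if $|S_1|=2$.
\item Add an arc from each $w_j$ to the first node of $U$, and the arcs $(u_i,v_i)$ for $1\le i\le k$.
\end{itemize}
\end{defn}

The same graph is obtained from $N$ by the sequence of moves at $\ell$
\begin{equation}\label{eq:moves}
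T(\tau_1)\ \text{ or }\ H(\tau_1,\tau_2),\qquad\text{followed by}\qquad A(y_1),\ \dots,\ A(y_k).
\end{equation}
Indeed, the first move gives the graph for $k=0$, and $A(y_i)$ inserts $u_i$ just above $\ell$, inserts $v_i$ just above $y_i$, and joins them.

\begin{defn}\label{def:feasible}
The pair $(S_1,S_2)$ is \emph{feasible} if the following conditions hold.\footnote{Conditions F1--F3 are Conditions 1--3 of \citet{CPS}, and F4 combines their Conditions 4T and 4H. In the preprint, 4H has $|S_2|=2$ as a misprint for $|S_1|=2$.}
\begin{itemize}
\item[(F1)] The $y_i$ are distinct, and whenever two of them are siblings, at least one of the two is in $S_1$.
\item[(F2)] Every $y_i$ with a hybrid parent or a hybrid sibling is in $S_1$.
\item[(F3)] No $\tau_j$ is a proper descendant of a $y_i$.
\item[(F4)] If $|S_1|=2$, then no $y_i$ is in $S_1$.
\end{itemize}
In that case, passing from $N$ to $R^{-1}(N,\ell;S_1,S_2)$ is an \emph{augmentation operation}. Its type is $T$ if $|S_1|=1$ and $H$ if $|S_1|=2$.
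\end{defn}

\begin{prop}\label{prop:criterion}
The graph $M=R^{-1}(N,\ell;S_1,S_2)$ is a BTC network over $X\cup\{\ell\}$ if and only if the pair $(S_1,S_2)$ is feasible.
\end{prop}

\begin{proof}
The splittings replace each node $c$ of $N$ by a path, which we call the \emph{chain} of $c$. It consists of the $w_j$ with $\tau_j=c$, then the $v_i$ with $y_i=c$, and then $c$.

The graph $M-U$ is acyclic, since it comes from $N$ by splittings. The arcs entering $U$ go from the $w_j$ to its first node, and the arcs leaving $U$ go to the $v_i$. So $M$ has a cycle if and only if $M-U$ has a path from some $v_i$ to some $w_j$. Within a chain the $w_j$ precede the $v_i$, so such a path exists if and only if $\tau_j$ is a proper descendant of $y_i$. Thus $M$ is acyclic exactly when F3 holds, and from now on we assume F3.

Let $Y$ be the set of those $y_i$ that are not in $S_1$. A chain starts with some $v_i$ exactly when it is the chain of a node of $Y$. By F3 the root of $N$ is not in $Y$, so every $v_i$ has two parents. Hence $M$ is a binary network over $X\cup\{\ell\}$. Its hybrid nodes are those of $N$, the $v_i$, and $u_0$ if present.

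Every node of $U$ other than $\ell$ has a tree child on $U$. Three kinds of node remain to be examined.
\begin{itemize}
\item The only child of $v_i$ is the next node of its chain. So all the $v_i$ have a tree child if and only if no chain contains two of them. This is the first half of F1.
\item If $|S_1|=1$, the first node of $U$ is a tree child of $w_1$. If $|S_1|=2$, that node is hybrid, so $w_j$ has a tree child if and only if it is not immediately followed in its chain by some $v_i$. So all the $w_j$ have a tree child if and only if F4 holds.
\item Let $x$ be a node of $N$ other than a leaf. Its children in $M$ are the first nodes of the chains of its children in $N$. So $x$ has no tree child in $M$ if and only if all its tree children in $N$ lie in $Y$. Condition F2 says precisely that this happens for no $x$ with one tree child in $N$, and the second half of F1 says that it happens for no $x$ with two.
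\end{itemize}
Therefore $M$ is tree-child if and only if F1, F2 and F4 hold.
\end{proof}

The next result follows by undoing moves until the leaf disappears.

\begin{prop}\label{prop:unique}
Let $M$ be a nontrivial BTC network over $X$ and let $\ell\in X$. There is exactly one way to write $M=R^{-1}(N,\ell;S_1,S_2)$ with $N$ a BTC network over $X\setminus\{\ell\}$ and $(S_1,S_2)$ a feasible pair in $N$.
\end{prop}

\begin{proof}
Apply Proposition~\ref{prop:move} repeatedly at $\ell$. Undoing a move $A$ leaves a smaller nontrivial BTC network over $X$. So after some number $k\ge0$ of these we undo a move $T$ or $H$, and reach a BTC network $N$ over $X\setminus\{\ell\}$. Thus $M$ is obtained from $N$ by a sequence of the form~\eqref{eq:moves}. Since every step was forced, both $N$ and the sequence are unique.

It remains to see that the arguments of these moves form a feasible pair in $N$. When $A(y_i)$ is applied, $y_i$ is not an ancestor of $\ell$, since otherwise the move would close a cycle. But all the tree nodes created by the earlier moves, namely the $w_j$, the nodes $u_1,\dots,u_{i-1}$ and $\ell$, are ancestors of $\ell$. Hence $y_i$ is a tree node of $N$. So the arguments form a pair in $N$, which is feasible by Proposition~\ref{prop:criterion}.
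\end{proof}

To pass to isomorphism classes we need one well-known fact. \citet{CPS} deduce it from the path multiplicity vectors of \citet{CRV}, but the standard direct argument is enough.

\begin{lem}\label{lem:rigid}
The only automorphism of a BTC network is the identity.
\end{lem}

\begin{proof}
An automorphism fixes the leaves. If it fixes a tree child of $x$, then it fixes $x$, the only parent of that child. By induction from the leaves upwards, it fixes every node.
\end{proof}

We can now prove the main theorem of \citet{CPS}.

\begin{thm}\label{thm:main}
Augmentation operations turn BTC networks into BTC networks. Every network in $\BTC_n$ is obtained from the trivial network with leaf $1$ by a sequence of $n-1$ augmentation operations, the $i$-th of which adds the leaf $i+1$. This sequence is unique: different sequences give non-isomorphic networks.
\end{thm}

\begin{proof}
The first claim is contained in Proposition~\ref{prop:criterion}. We prove the others by induction on $n$. By Proposition~\ref{prop:unique}, a nontrivial BTC network has one more leaf than some other network, and so has at least two. This settles the case $n=1$.

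Let $n\ge2$. A sequence exists by Proposition~\ref{prop:unique} with $\ell=n$ and the induction hypothesis. Suppose that two sequences end in isomorphic networks $R^{-1}(N,n;S_1,S_2)$ and $R^{-1}(N^*,n;S_1^*,S_2^*)$. The decomposition in Proposition~\ref{prop:unique} is unique, so the isomorphism restricts to an isomorphism $\varphi\colon N\to N^*$ that carries $(S_1,S_2)$ to $(S_1^*,S_2^*)$. By induction the first $n-2$ operations agree, so $N=N^*$. By Lemma~\ref{lem:rigid}, $\varphi$ is the identity, so the last operations agree as well.
\end{proof}

For example, the trivial network has three feasible pairs: $(\{1\},\emptyset)$, $(\{1\},(1))$ and $(\{1,1\},\emptyset)$. The resulting networks have $30$, $18$ and $18$ feasible pairs respectively. This gives $|\BTC_2|=3$ and $|\BTC_3|=66$, the values found by \citet{CPS}.

\section{Conclusion}
\label{sec:conclusion}

Binary trees are generated without repetition because the insertion of a given leaf can be undone in only one way. The same reasoning applies to BTC networks once three moves are allowed in place of one. The sibling of the leaf, which is a tree node, absent or hybrid, identifies the last move, and undoing that move preserves the tree-child property.

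The path that \citet{CPS} remove in a single step is the path $U$ of Definition~\ref{def:aug}, which here is uncovered one node at a time. In particular, a hybrid node with both parents on the way to $\ell$ needs no separate treatment in the reduction: it disappears with the lower of its two incoming arcs, before the upper parent is reached.

\end{document}
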